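\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{A Short Proof of the Bowtie Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coiculescu and Schwartz showed that a symmetric figure-eight with convex lobes and monotone curvature, moving by the curve shortening flow, tends to a bowtie when it is stretched to fill a square. We give a short proof that needs only the basic existence theorem for the flow and the maximum principle. In a final section, on which this proof does not depend, we remove the monotonicity hypothesis.
\end{abstract}

\section{Introduction}

The {\it curve shortening flow\/} is the equation $C_t=C_{ss}$ for a family $C(t)$ of closed immersed plane curves, where $s$ is arc length. Each smooth initial curve determines a unique smooth solution on a maximal interval $[0,T)$. The time $T$ is finite, and the curvature is unbounded as $t\to T$. See \cite{GH} and \cite{A1}. This is the only theorem about the flow that we will assume.

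By the work of M. Gage and R. Hamilton \cite{GH} and M. Grayson \cite{G1}, an embedded curve becomes round as it disappears. Figure-eights behave differently: Grayson proves in \cite{G2} that the isoperimetric ratio blows up when the two lobes have equal area. With central symmetry the curve nevertheless shrinks to a point; see \cite{G2} and \cite{DHW}. In a recent preprint \cite{ASS}, S. Angenent, N. Sesum and Q. Sun prove this without symmetry, and ask about the limiting affine shape. For one class of figure-eights, M. Coiculescu and R. Schwartz determine that shape in \cite{CS}.

\medskip
\noindent
{\bf Definition:\/} A {\it convex eight\/} is a smooth immersed figure-eight such that
\begin{itemize}
\item it is invariant under reflection in each coordinate axis;
\item its lobes are convex, and lie in the half-planes $x\geq 0$ and $x\leq 0$ respectively.
\end{itemize}
It is {\it monotone\/} if the curvature is non-decreasing along the arc in the positive quadrant, from the origin to the rightmost point.
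\medskip

The curves called monotone in \cite{CS} are monotone in this sense. That paper also requires analyticity, strict monotonicity and two nondegeneracy conditions.

Write $[-X(t),X(t)]\times[-Y(t),Y(t)]$ for the smallest axis-parallel rectangle containing $C(t)$, and put $L_t(x,y)=(x/X(t),\,y/Y(t))$. The {\it bowtie\/} is the union of the two diagonals and the two vertical sides of $[-1,1]^2$. The following is the main result of \cite{CS}.

\begin{theorem}[Bowtie]\label{bowtie}
If $C(0)$ is a monotone convex eight, then the Hausdorff distance from $L_t(C(t))$ to the bowtie tends to $0$ as $t\to T$.
\end{theorem}

The proof in \cite{CS}, the only earlier one we know, studies the tip of a lobe. One zero-counting argument shows that the tip converges to the Grim Reaper soliton, and a second bounds its speed. These give sharp area asymptotics, from which the top of the lobe is located and the shape is recovered. Our proof works outward from the double point. It neither uses nor reproves those results about the tip.

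Here is the idea. In the positive quadrant, $C(t)$ is the graph of a concave function $u(x,t)$ with slope $a(t)$ at the origin. We prove three estimates:
\begin{equation}\label{three}
X(t)\to 0,\qquad \frac{T-t}{X(t)^2}\to 0,\qquad
u(x,t)\geq a(t)\,x\Big(1-\frac{Kx}{X(t)}\Big).
\end{equation}
Take a late time $t_1$, put $r=X(t_1)$, and go back in time by a small multiple of $r^2$. By the second estimate, the earlier curve is much wider than $r$. By the third, it is nearly straight over $[0,r]$. Heat needs time comparable to $r^2$ to travel a distance comparable to $r$, so at time $t_1$ the graph is still nearly straight, except close to $x=r$. There it must drop to the axis. This is one quarter of the bowtie.

Monotonicity is used only for the third estimate. A second proof of that estimate gives a stronger theorem.

\begin{theorem}\label{general}
The conclusion of Theorem \ref{bowtie} holds for every convex eight.
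\end{theorem}

Several ingredients come from earlier work. The first two estimates in (\ref{three}) follow from \cite{G2} and \cite{DHW}, and we include short proofs to keep the paper self-contained. For the first we use an auxiliary function of K. Tso \cite{T} and a sine barrier; Sun uses a similar barrier in \cite{S}. For the second we follow Grayson's argument with the tangent angle in \cite{G2}, as presented in \cite{DHW}, using a simpler barrier. The heat equation also underlies the formal analysis in \cite{AD}, which conjectures analogues of the bowtie for curves with more loops.

In \S 2 we write the curve as a graph. In \S 3 we prove the three estimates, and in \S 4 we deduce Theorem \ref{bowtie}. In \S 5 we prove Theorem \ref{general}.

\section{Preservation of Shape}

\subsection{The Maximum Principle}

We use two standard forms of the maximum principle; see \cite[\S 7.1]{E}. Let $\mathcal D$ be a region $\{t_0\leq t\leq t_1,\ x_-(t)\leq x\leq x_+(t)\}$, with $x_-<x_+$ continuous. Its {\it bottom\/} is the part where $t=t_0$, and its {\it sides\/} are the parts where $x=x_\pm(t)$.

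\begin{enumerate}
\item[(M1)] Let $\mathcal D$ be a rectangle, and let $w$ be a smooth solution on $\mathcal D$ of $w_t=Aw_{xx}+Bw_x+Fw$, with smooth coefficients and $A>0$. If $w\geq 0$ on the bottom and sides, then $w\geq 0$. If also $w\not\equiv 0$ on the bottom, then $w>0$ off the bottom and sides.
\item[(M2)] Let $w$ be continuous on $\mathcal D$, smooth off the sides, and at most $m$ on the bottom and sides. Suppose that wherever $w>m$ we have $w_t\leq Aw_{xx}$ for some $A\geq 0$. Then $w\leq m$.
\end{enumerate}
Indeed, if (M2) failed then $w-\delta(t-t_0)$ would have a maximum greater than $m$ for some small $\delta>0$. At that point $w_t\geq\delta$ and $w_{xx}\leq 0$, which is impossible.

\subsection{Evolution Equations}

Let $C(0)$ be a convex eight. Parametrize it at constant speed by $v\in{\bf R}/4{\bf Z}$, so that $[0,2]$ runs clockwise around the right lobe, starting at the origin. With a bar denoting reflection in the $x$-axis, the identities
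\begin{equation}\label{sym}
C(-v,t)=-C(v,t),\qquad C(2-v,t)=\overline{C(v,t)}
\end{equation}
hold at $t=0$. By uniqueness they hold for all $t$.

Write $C_s=(\cos\phi,\sin\phi)$, and put ${\bf n}=(-\sin\phi,\cos\phi)$ and $k=-\phi_s$. Then $C_t=-k{\bf n}$. We have the usual formulas \cite{GH}
\begin{equation}\label{evol}
\phi_t=\phi_{ss},\qquad k_t=k_{ss}+k^3,\qquad (k_s)_t=(k_s)_{ss}+4k^2k_s.
\end{equation}
The last two follow from the first and the rule $\partial_t\partial_s=\partial_s\partial_t+k^2\partial_s$.

By (\ref{sym}), $k$ is odd about $v=0,2$ and even about $v=\pm1$. Also, $\phi$ is even in $v$, and the points $C(\pm1,t)$ lie on the $x$-axis and have vertical tangents. We choose the continuous branch of $\phi$ with $\phi(\pm1,t)=-\pi/2$.

\begin{lemma}[Shape]\label{shape}
For $0<t<T$ we have $|\phi|<\pi/2$ on $(-1,1)$ and $k\geq 0$ on $[0,2]$. If $C(0)$ is monotone, then also $k_s\geq 0$ on $[-1,1]$.
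\end{lemma}

\begin{proof}
Apply (M1), in the variables $(v,t)$, to $\pi/2\pm\phi$ on $[-1,1]$, to $k$ on $[0,2]$, and in the monotone case to $k_s$ on $[-1,1]$. Here $k^2$ is treated as a coefficient in (\ref{evol}). Each function is nonnegative initially by hypothesis, and at the endpoints by symmetry. The inequality for $\phi$ is strict because $\phi(\cdot,0)$ is not constant.
\end{proof}

\subsection{The Graph}

We restart the flow at a positive time, so that Lemma \ref{shape} also holds at $t=0$. The arc $-1\leq v\leq 1$ is then the graph of an odd function $u(\cdot,t)$ on $[-X(t),X(t)]$, and $C(t)$ is the union of the graphs of $u$ and $-u$. The function $u$ is continuous, and smooth for $|x|<X(t)$. On $[0,X(t)]$ it is concave, zero at both ends, and not identically zero, so it is positive in between. Since $X'(t)=-k(1,t)$, the function $X$ is non-increasing.

Let $\theta(x,t)=\arctan u_x$. This is $\phi$ regarded as a function of $(x,t)$, so it extends continuously to $x=\pm X(t)$ with the value $-\pi/2$. The flow equation for a graph, and its $x$-derivative, read
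\begin{equation}\label{graph}
u_t=\frac{u_{xx}}{1+u_x^2}=\theta_x,\qquad \theta_t=\cos^2\theta\ \theta_{xx}.
\end{equation}
Put $\alpha(t)=\theta(0,t)$ and $a(t)=\tan\alpha(t)$. For $0\leq x<X(t)$, concavity gives
\begin{equation}\label{super}
u_{xx}\leq u_t\leq 0,\qquad 0\leq u\leq a(t)\,x.
\end{equation}
In particular $u$ is a supersolution of the heat equation there. Since $u_t\leq 0$ and $u(0,t)=0$, the positive function $\alpha$ is non-increasing. Setting $\beta=\alpha(0)$, we have
\begin{equation}\label{beta}
\theta(x,t)\leq\alpha(t)\leq\beta<\pi/2.
\end{equation}

\section{Three Estimates}

The first two lemmas hold for every convex eight.

\begin{lemma}[Point]\label{point}
$\lim_{t\to T}X(t)=0$.
\end{lemma}

\begin{proof}
Otherwise there is some $r>0$ with $X(t)>r$ for all $t$. By concavity, $u(x,0)\geq\eta\sin(\pi x/r)$ on $[0,r]$ for some $\eta>0$. By (\ref{super}) and (M2),
$$u(x,t)\geq\eta\, e^{-\pi^2t/r^2}\sin(\pi x/r),\qquad 0\leq x\leq r.$$
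As $T<\infty$, the right lobe always encloses a fixed disk, say with center $q$ and radius $2\rho$. On this lobe, $p=(C-q)\cdot{\bf n}$ is at least $2\rho$ by convexity. It is also bounded above, because the lobes are nested.

From ${\bf n}_s=kC_s$ and ${\bf n}_t=k_sC_s$ we get $p_t=p_{ss}+k^2p-2k$. Hence Tso's function $Q=k/(p-\rho)$ satisfies
$$Q_t=Q_{ss}+\frac{2p_s}{p-\rho}\,Q_s+Q^2(2-\rho k).$$
Given $t_1<T$, consider the maximum of $Q$ on $[0,2]\times[0,t_1]$. It is positive, so it does not occur at $v=0,2$. If it occurs at a positive time, the equation gives $k\leq 2/\rho$ there, and so $Q\leq 2/\rho^2$. Thus $Q$ is bounded independently of $t_1$. So is $k$, which contradicts the blowup of the curvature at $T$.
\end{proof}

\begin{lemma}[Width]\label{width}
$\lim_{t\to T}(T-t)/X(t)^2=0$.
\end{lemma}

\begin{proof}
Fix $N>0$ and $t_0<T$. Put $\lambda=N/X(t_0)$ and $c=\cos^2\beta$. For $t_0\leq t<T$ and $|x|\leq X(t)$, define
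$$E=\beta\exp\big(\lambda x-N-c\lambda^2(T-t)\big),\qquad w=\theta+E.$$
Then $0<E\leq\beta$ and $E_t=cE_{xx}>0$. On the sides of this region $w\leq\beta-\pi/2<0$, and on the bottom
$$w\leq m:=\alpha(t_0)+\beta e^{-c\lambda^2(T-t_0)}.$$
Wherever $w>0$ we have $-\beta<\theta\leq\beta$, by (\ref{beta}). There $\cos^2\theta\geq c$, and (\ref{graph}) gives $w_t\leq\cos^2\theta\ w_{xx}$. Since $m>0$, (M2) shows that $w\leq m$ throughout.

Set $x=0$ and let $t\to T$. Writing $\alpha_T$ for the limit of $\alpha(t)$, we obtain
$$\exp\Big(-cN^2\,\frac{T-t_0}{X(t_0)^2}\Big)\geq e^{-N}-\frac{\alpha(t_0)-\alpha_T}{\beta}.$$
The right side tends to $e^{-N}$ as $t_0\to T$. Hence $\limsup_{t_0\to T}(T-t_0)/X(t_0)^2\leq 1/(cN)$, and $N$ is arbitrary.
\end{proof}

\begin{lemma}[Flatness]\label{flat}
Suppose $C(0)$ is monotone. There is a constant $K$ such that, for all $t$ near $T$,
\begin{equation}\label{flateq}
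u(x,t)\geq a(t)\,x\Big(1-\frac{Kx}{X(t)}\Big),\qquad 0\leq x\leq X(t).
\end{equation}
\end{lemma}

\begin{proof}
We take $K=2/\cos^3\beta$ and omit $t$ from the notation. Since $K\geq 2$, we need only treat $x\leq X/2$. For such $x$, concavity gives
$$a\geq u_x(x)\geq\frac{u(X)-u(X/2)}{X/2}\geq -a,$$
so $|\theta|\leq\alpha\leq\beta$. Now $(\sin\theta)_x=-k$ is non-increasing by Lemma \ref{shape}, so $\sin\theta$ is concave in $x$. Comparing it with its chord over $[0,X/2]$, we find
$$\sin\alpha-\sin\theta(x)\leq\frac{4x}{X}\sin\alpha\leq\frac{4ax}{X}.$$
The derivative of $\tan\theta$ with respect to $\sin\theta$ is $1/\cos^3\theta\leq K/2$. Therefore $a-u_x\leq 2Kax/X$. Integrating from $0$ gives (\ref{flateq}).
\end{proof}

\section{The Bowtie Theorem}

Fix $\epsilon\in(0,1/3)$. Given $t_1$ near $T$, put
$$r=X(t_1),\qquad t_0=t_1-\epsilon^4r^2,\qquad a_0=a(t_0).$$
As $t_1\to T$, the Point Lemma gives $t_0\to T$. The Width Lemma then gives
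$$\frac{\epsilon^4r^2}{X(t_0)^2}\leq\frac{T-t_0}{X(t_0)^2}\to 0.$$
So, once $t_1$ is close enough to $T$, we have $Kr/X(t_0)\leq\epsilon$. By the Flatness Lemma,
\begin{equation}\label{start}
u(x,t_0)\geq(1-\epsilon)\,a_0x,\qquad 0\leq x\leq r.
\end{equation}

On the rectangle $[0,r]\times[t_0,t_1]$, consider
$$h(x,t)=(1-\epsilon)\,a_0x-a_0r\exp\big(\lambda(x-r)+\lambda^2(t-t_0)\big),\qquad\lambda=\frac{1}{\epsilon^2r}.$$
This function solves the heat equation. It is negative on the sides, and by (\ref{start}) it is less than $u$ on the bottom. By (\ref{super}) and (M2), $h\leq u$ on the whole rectangle. When $t=t_1$ and $x\leq(1-\epsilon)r$, the exponential is at most $e^{1-1/\epsilon}\leq\epsilon$. Hence the function $U(\xi)=u(r\xi,t_1)/(a_0r)$ satisfies
$$U(\xi)\geq\xi-2\epsilon\ \text{ on }[0,1-\epsilon],\qquad 0\leq U(\xi)\leq\xi\ \text{ on }[0,1].$$
The second statement comes from (\ref{super}) and $a(t_1)\leq a_0$.

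The part of $L_{t_1}(C(t_1))$ in the positive quadrant is the graph of $V=U/\max U$. Since $1-3\epsilon\leq\max U\leq 1$, we have $0\leq V-U\leq 3\epsilon$. Therefore
$$|V(\xi)-\xi|\leq 3\epsilon\quad\text{on }[0,1-\epsilon].$$
On $[1-\epsilon,1]$ the continuous function $V$ has values in $[0,1]$. It takes every value in $[0,1-3\epsilon]$ there, because $V(1-\epsilon)\geq 1-3\epsilon$ and $V(1)=0$.

Let $\Gamma$ be the polygonal path from $(0,0)$ to $(1,1)$ to $(1,0)$. We have shown that each point of the graph of $V$ is within $3\epsilon$ of $\Gamma$. We have also shown that each point of $\Gamma$ outside the box $[1-\epsilon,1]\times[1-3\epsilon,1]$ is within $3\epsilon$ of the graph. This box meets the graph and has diameter less than $4\epsilon$. By symmetry, $L_{t_1}(C(t_1))$ is within Hausdorff distance $4\epsilon$ of the bowtie for all $t_1$ near $T$. This proves Theorem \ref{bowtie}. \qed

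\section{Removing the Monotonicity}

To prove Theorem \ref{general}, it suffices to prove the Flatness Lemma for an arbitrary convex eight. We compare $u$ with the known {\it hairclip\/} solutions (see, for example, \cite{M}) by counting intersections, a method of Angenent \cite{A2}.

We need the Sturmian Principle \cite{A0}, in the following form. Let $w$ be a smooth solution of $w_t=Aw_{xx}+Bw_x$ on a closed rectangle, with smooth coefficients and $A>0$. If $w$ has no zeros on the sides, then the number of sign changes of $w(\cdot,t)$ is non-increasing in $t$.

\begin{lemma}\label{initial}
Let $f=u(\cdot,0)$. If $r>0$ is small enough and $\lambda=\pi/r$, then $g(x)=\sinh(\lambda f(x))/\sin(\lambda x)$ is strictly increasing on $(0,r)$.
\end{lemma}

\begin{proof}
The function $f(x)/x$ is smooth, even and positive near $0$. So there is a constant $M$ such that $f'/f-1/x\geq-Mx$ and $f'>0$ for all small $x>0$. Using $\coth z\geq 1/z$ for $z>0$, and $\cot z\leq 1/z-z/3$ on $(0,\pi)$, we get
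$$\frac{g'}{g}=\lambda f'\coth(\lambda f)-\lambda\cot(\lambda x)\geq\Big(\frac{\lambda^2}{3}-M\Big)x.$$
This is positive when $r$ is small.
\end{proof}

\begin{lemma}
For every convex eight, (\ref{flateq}) holds for all $t$ near $T$, with $K=\pi/(2\cos^2\beta)$.
\end{lemma}

\begin{proof}
By the Point Lemma, Lemma \ref{initial} applies to every $r\in(0,X(t_1))$ once $t_1$ is near $T$. Fix such an $r$, put $\lambda=\pi/r$, and let $0<b<a(t_1)$. Direct differentiation shows that the hairclip
$$h(x,t)=\lambda^{-1}\arcsinh\big(b\,e^{\lambda^2(t_1-t)}\sin\lambda x\big)$$
solves $h_t=h_{xx}/(1+h_x^2)$. On $[-r,r]\times[0,t_1]$ the difference $w=u-h$ is odd in $x$, is positive at $x=r$, and satisfies
$$w_t=\frac{w_{xx}}{1+u_x^2}-\frac{h_{xx}(u_x+h_x)}{(1+u_x^2)(1+h_x^2)}\,w_x.$$

By Lemma \ref{initial}, $w(\cdot,0)$ has at most one zero in $(0,r)$, and hence at most three sign changes in $[-r,r]$. So $w(\cdot,t_1)$ also has at most three sign changes. It is positive at $r$, and it is positive just to the right of $0$ because $b<a(t_1)$. If it were negative somewhere in between, then by oddness it would have at least five sign changes. Therefore
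$$u(x,t_1)\geq\lambda^{-1}H(\lambda x)\ \text{ on }[0,r],\qquad H(z)=\arcsinh(b\sin z).$$
We have $H(0)=0$, $H'(0)=b$, and
$$H''(z)=-\frac{b(1+b^2)\sin z}{(1+b^2\sin^2z)^{3/2}}\geq-\frac{b}{\cos^2\beta}.$$
Taylor's theorem gives $u(x,t_1)\geq bx(1-Kx/r)$ on $[0,r]$. Now let $b\to a(t_1)$ and $r\to X(t_1)$.
\end{proof}

The argument of \S 4 now applies without change, and proves Theorem \ref{general}.

\end{document}
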